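\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0.2em,topsep=0.4em,label=\textup{(\roman*)}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathsf F}
\newcommand{\N}{\mathsf N}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Ker}{\operatorname{Ker}}
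\newcommand{\Img}{\operatorname{Im}}
\newcommand{\red}{\operatorname{red}}
\title{\bfseries Noetherian forms from chains of subquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Noetherian forms provide a self-dual setting for the isomorphism theorems
and diagram lemmas of algebra. Dayaram, Janelidze and van Niekerk recently
constructed them on topological categories with injective initial tests,
and on essentially algebraic categories with suitable algebraic envelopes.
We give one short construction that covers both cases and uses neither
tests nor envelopes. Its clusters are the subgroups of the free abelian
group on finite chains of iterated subquotients. It shows that a proper
factorization system comes from a noetherian form exactly when the
subobjects and the quotients of each object form sets and have binary
intersections and cointersections, respectively. In particular, every
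fibre-small topological category over sets and every locally presentable
category has a noetherian form.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many theorems about group homomorphisms use only the lattices of subgroups
and the direct and inverse image maps between them. A noetherian form
attaches such lattices and maps to the objects and morphisms of a category,
subject to self-dual axioms from which those theorems follow. Goswami and
Janelidze \cite{GJ} formulated the axioms, completing a programme begun by
Mac Lane \cite{MacLane}. Semi-abelian categories and Grandis exact
categories carry noetherian forms, and Janelidze and van Niekerk \cite{JVN}
showed that toposes do too. Van Niekerk then obtained forms for varieties of
algebras through a criterion for monadic functors; see the account in
\cite[Sections~3.6 and~3.10]{DJN}.

The widest existence results so far are those of Dayaram, Janelidze and van
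Niekerk \cite{DJN}. They identify the functors along which a noetherian form
can be pulled back, called transfer functors, and prove that a form exists
exactly when there is a transfer functor to $\Set$
\cite[Theorems~3.8 and~3.12]{DJN}. The difficulty is then to find such a
functor. Their main existence theorem \cite[Theorem~4.15]{DJN} does this for
topological categories with a set of injective initial tests, and so settles
the case of topological spaces. Its proof encodes the tests by an
equivalence relation on a Boolean power and passes to reduced words.
Pushouts are controlled by an adjunction with left regular band monoids and
by congruence joins in varieties. A separate argument, based on algebraic
envelopes, treats small categories and certain other essentially algebraic
categories \cite[Section~3.8]{DJN}.

Here we build the functor from the factorization system alone. An element of
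its value at $X$ is a finite chain consisting of a subobject of $X$, a
proper quotient of that subobject, a subobject of that quotient, and so on.
A morphism acts by taking images and pushouts in turn. An embedding changes
only the first arrow of a chain, so intersections are preserved. A quotient
map can be prefixed to a chain, which gives a section of its action, and one
identity between these sections shows that pushouts are preserved.

These two observations prove \cite[Theorem~4.15]{DJN} with all its
conclusions, assuming only fibre-smallness (Theorem~\ref{thm:top}). This
answers the second of the two questions in \cite[Section~4.11]{DJN}. They
also give a form on every essentially algebraic category
(Corollary~\ref{cor:lp}), a case left open in \cite[Section~3.8]{DJN}. Both
results rest on the fact that the evident necessary conditions for a
noetherian form are sufficient (Theorem~\ref{thm:existence}). That theorem
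includes the characterization by transfer functors to $\Set$ and the
existence of modular fibres \cite[Theorem~3.12 and Corollary~3.24]{DJN}.
Our proofs use no result of \cite{DJN} and no earlier existence theorem for
forms. They do not need the transfer theorem either, but we derive it in a
few lines from our preliminary lemma.

Several ingredients have precedents. Zigzags of embeddings and quotients,
and the two kinds of square along which we move them, occur in
\cite[Section~3]{GJ}, where they serve for calculations inside a given form.
One-step subquotients are used as clusters in \cite[Example~20]{JVN}, and
\cite[Section~6]{JVN} describes the factorization systems of noetherian
forms that satisfy additional axioms. From \cite{DJN} we take the passage to
subgroup lattices of free abelian groups, and the device of acting on a word
and then reducing it. Our preliminary lemma condenses arguments from the
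same paper. The new step is to make the chains themselves the elements of a
functor.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
We fix a universe and assume the axiom of choice. A collection is called a
set if it is in bijection with a member of the universe. Factorization
systems $(\E,\M)$ are orthogonal, and are \emph{proper} if $\E$ consists of
epimorphisms and $\M$ of monomorphisms. We use their elementary properties
\cite[Section~14]{AHS}: factorizations are unique up to isomorphism; both
classes are closed under composition; $\E\cap\M$ is the class of
isomorphisms; $\M$ is stable under existing pullbacks and $\E$ under
existing pushouts; and $m,mk\in\M$ implies $k\in\M$.

Following \cite{DJN}, the \emph{homogeneous diagrams} are the pullbacks of
two $\M$-morphisms and the pushouts of two $\E$-morphisms. The
\emph{diagonal} of such a square is its common composite. We call a proper
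factorization system \emph{admissible} if all homogeneous diagrams exist
and, for each object, the $\M$-subobjects and the $\E$-quotients, taken up
to isomorphism, form sets. The category $\Set$ always carries the system of
surjections and injections.

\subsection{Forms and their axioms}

We use the presentation of the axioms in \cite[Section~2]{DJN}. An
\emph{orean form} on $\C$ assigns to each object $X$ a set-sized bounded
lattice $\Lambda_X$, its \emph{fibre}, whose elements are called
\emph{clusters}. To each $f:X\to Y$ it assigns, functorially, a monotone map
$f_!:\Lambda_X\to\Lambda_Y$ with a right adjoint $f^*$. Clusters of the form
$\Img f=f_!\top$ are \emph{conormal}, and those of the form $\Ker f=f^*\bot$
are \emph{normal}.

An \emph{embedding} of a cluster $S$ is a morphism $m$ with $\Img m=S$
through which every $f$ with $\Img f\le S$ factors uniquely. It is thus
determined by $S$ up to isomorphism. A \emph{quotient} of $K$ is a morphism
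$e$ with $\Ker e=K$ through which every $f$ with $\Ker f\ge K$ factors
uniquely. The form is \emph{noetherian} if:
\begin{enumerate}[label=\textup{(N\arabic*)}]
\item $f^*f_!S=S\vee\Ker f$ and $f_!f^*S'=S'\wedge\Img f$ for all $f,S,S'$;
\item every $f$ is a quotient of $\Ker f$ followed by an embedding of
$\Img f$;
\item conormal clusters are closed under binary meets, and normal clusters
under binary joins.
\end{enumerate}
It \emph{induces} $(\E,\M)$ if $\E$ is its class of quotients and $\M$ its
class of embeddings.

\subsection{Recognizing a noetherian form}

The following criterion replaces (N2) and (N3) by calculations of images and
kernels. It extracts what is needed from the proofs of
\cite[Lemmas~2.1 and~2.3, Theorems~3.4 and~3.8]{DJN}.

\begin{lemma}\label{lem:recognition}
Let $(\E,\M)$ be a proper factorization system on $\C$. An orean form on
$\C$ satisfying \textup{(N1)} is noetherian and induces $(\E,\M)$ if and
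only if the following hold.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item A morphism $f$ lies in $\E$ exactly when $\Img f=\top$, and in $\M$
exactly when $\Ker f=\bot$.
\item The homogeneous diagrams exist. The diagonal of a pullback of
$m,n\in\M$ has image $\Img m\wedge\Img n$, and the diagonal of a pushout of
$e,d\in\E$ has kernel $\Ker e\vee\Ker d$.
\end{enumerate}
\end{lemma}
\begin{proof}
The statement is unchanged on reversing the arrows and the fibre orders, so
we check one half of each assertion.

Suppose the form is noetherian and induces $(\E,\M)$. Write $f=me$ as in
(N2). Then $f\in\E$ exactly when $m$ is invertible. Since the embeddings of
$\top$ are the isomorphisms, this gives (R1). For $m,n\in\M$ with common
codomain, (N3) and (N2) provide an embedding $r$ of $\Img m\wedge\Img n$. A
morphism factors through $r$ exactly when it factors through both $m$ and
$n$. All three are monic, so $r$ is the diagonal of a pullback, which gives
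(R2).

Conversely, assume (R1) and (R2). We have $\Img(ne)=\Img n$ whenever
$e\in\E$. Hence the conormal clusters are the images of $\M$-morphisms, and
(R2) gives (N3). Now let $m\in\M$ and $\Img f\le\Img m$. Write $f=ne$ with
$e\in\E$ and $n\in\M$, and form a pullback $np=mp'$. By (R2),
\[
 n_!(\Img p)=\Img n\wedge\Img m=\Img n=n_!\top .
\]
Since $\Ker n=\bot$, the map $n_!$ is injective by (N1), so $\Img p=\top$.
Thus $p\in\E\cap\M$ is invertible, and $f=mp'p^{-1}e$ factors through the
monomorphism $m$. Every member of $\M$ is therefore an embedding, and dually
every member of $\E$ is a quotient. The $(\E,\M)$-factorizations now give
(N2). Finally, any embedding has the same image as some member of $\M$, so
is isomorphic to it and lies in $\M$.
\end{proof}

\section{The chain functor}\label{sec:chains}

\subsection{Transfer functors}

Between categories with proper factorization systems and homogeneous
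diagrams, a \emph{transfer functor} is a conservative functor that preserves
the two classes and the homogeneous diagrams \cite[Definition~3.1]{DJN}. For
any functor $T:\C\to\D$ and any orean form $\F$ on $\D$, let $T^*\F$ be the
orean form that assigns to $X$ and $f$ what $\F$ assigns to $TX$ and $Tf$.
The transfer theorem \cite[Theorem~3.8]{DJN} follows by applying
Lemma~\ref{lem:recognition} to both forms. It is not used afterwards.

\begin{theorem}[Transfer]\label{thm:transfer}
Let $\C$ and $\D$ carry proper factorization systems, let $\F$ be a
noetherian form inducing the system of $\D$, and let $T:\C\to\D$ be a
functor. Then $T^*\F$ is noetherian and induces the system of $\C$ if and
only if $\C$ has the homogeneous diagrams and $T$ is a transfer functor.
\end{theorem}
\begin{proof}
The form $T^*\F$ inherits (N1), and the image and kernel of $f$ are those of
$Tf$. As $\F$ satisfies (R1), condition (R1) for $T^*\F$ says that $T$
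preserves and reflects both classes. For a functor preserving both classes,
reflecting them is equivalent to conservativity. Indeed, the isomorphisms
are the morphisms lying in both classes, and a morphism lies in one class
exactly when its factor in the other is invertible.

Assume this condition, and let $r$ be the diagonal of a pullback of two
right-class morphisms $m,n$ of $\C$. Both $Tr$ and the diagonal of the
pullback of $Tm,Tn$ are embeddings for $\F$. Their comparison is therefore
invertible exactly when their images agree, that is, when
$\Img Tr=\Img Tm\wedge\Img Tn$. Pushouts are dual. So (R2) for $T^*\F$ says
that the homogeneous diagrams exist and are preserved.
\end{proof}

\subsection{Chains and functoriality}

\begin{definition}\label{def:chain}
Let $(\E,\M)$ be an admissible factorization system on $\C$. A \emph{chain}
on $X$ of length $n\ge0$ is a diagram $c=(m_0,e_1,m_1,\dots,e_n,m_n)$ of the
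shape
\[
 X=X_0\xleftarrow{\ m_0\ }S_0\xrightarrow{\ e_1\ }X_1\xleftarrow{\ m_1\ }S_1
 \xrightarrow{\ e_2\ }\cdots\xrightarrow{\ e_n\ }X_n\xleftarrow{\ m_n\ }S_n
 \qquad(m_i\in\M,\ e_i\in\E).
\]
We identify chains related by an isomorphism of diagrams that is the
identity at $X_0$. The \emph{head} of $c$ is $m_0$. The chain is
\emph{reduced} if no $e_i$ is invertible; the $m_i$ may be invertible.
\end{definition}

An invertible $e_i$ can be \emph{contracted}, by replacing the three arrows
$m_{i-1},e_i,m_i$ with the single arrow $m_{i-1}e_i^{-1}m_i\in\M$. This
leaves the other $e_j$ unchanged. Contracting all invertible $e_i$ gives a
reduced chain $\red c$, which by associativity does not depend on the order
of the contractions.

A \emph{ladder} on $c$ over $f:X\to Y$ is a commutative diagram
\[
\begin{tikzcd}[column sep=2.4em]
X\ar[d,"f"'] & S_0\ar[l,"m_0"']\ar[r,"e_1"]\ar[d,"g_0"] & X_1\ar[d,"f_1"]
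 & S_1\ar[l,"m_1"']\ar[r,"e_2"]\ar[d,"g_1"] & \cdots\ar[r,"e_n"]
 & X_n\ar[d,"f_n"] & S_n\ar[l,"m_n"']\ar[d,"g_n"]\\
Y & S'_0\ar[l,"m'_0"]\ar[r,"e'_1"'] & X'_1
 & S'_1\ar[l,"m'_1"]\ar[r,"e'_2"'] & \cdots\ar[r,"e'_n"']
 & X'_n & S'_n\ar[l,"m'_n"]
\end{tikzcd}
\]
in which the bottom row is a chain, every $g_i$ lies in $\E$, and every
square with horizontal sides $e_i,e'_i$ is a pushout. Put $f_0=f$. A ladder
is built from left to right by factoring $f_im_i=m'_ig_i$ and then pushing
out the two $\E$-morphisms $g_i$ and $e_{i+1}$. Each step is possible and is
unique up to isomorphism. Hence the bottom row is a well-defined chain on
$Y$, which we denote by $f_\#c$.

\begin{lemma}\label{lem:functor}
Let $(\E,\M)$ be an admissible factorization system on $\C$. Then
\[
 GX=\{\text{reduced chains on }X\},\qquad Gf(c)=\red(f_\#c)
\]
defines a functor $G:\C\to\Set$, called the \emph{chain functor}.
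\end{lemma}
\begin{proof}
Up to isomorphism, a chain is specified by finitely many successive choices
of a subobject or a quotient, each from a set. So $GX$ is a set.

Identity arrows form a ladder. Two ladders stack to a ladder, because $\E$
is closed under composition and pushouts paste. Thus $(1_X)_\#c=c$ and
$(hf)_\#c=h_\#f_\#c$.

If $e_i$ is invertible in a ladder, so is its pushout $e'_i$. Contracting
both merges three adjacent squares into the commutative square
\[
 f_{i-1}\,(m_{i-1}e_i^{-1}m_i)=\bigl(m'_{i-1}(e'_i)^{-1}m'_i\bigr)\,g_i ,
\]
and the result is again a ladder. Hence $f_\#(\red c)$ is obtained from
$f_\#c$ by contractions, and
\begin{equation}\label{eq:reduce}
 Gf(\red c)=\red(f_\#c)\qquad\text{for every chain $c$ on $X$.}
\end{equation}
It follows that $Gh(Gf(c))=\red(h_\#f_\#c)=G(hf)(c)$ and $G1_X=\id$.
\end{proof}

\subsection{The action of embeddings and quotients}

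\begin{lemma}\label{lem:M}
Let $G$ be the chain functor of an admissible system $(\E,\M)$, and let
$m:A\to X$ lie in $\M$. Then $Gm$ is injective, and its range consists of
the reduced chains whose head factors through $m$.
\end{lemma}
\begin{proof}
In a ladder over $m$, all the other vertical arrows can be taken to be
identities. Therefore
\[
 Gm(m_0,e_1,\dots,m_n)=(mm_0,e_1,\dots,m_n).
\]
Since $m$ is monic, an isomorphism between two such chains on $X$ is also an
isomorphism between the original chains on $A$. The range is as stated
because $mk\in\M$ implies $k\in\M$.
\end{proof}

For $e:X\to Y$ in $\E$ and a chain $c$ on $Y$, write $(1_X,e,c)$ for the
chain on $X$ that begins with $X\xleftarrow{1}X\xrightarrow{e}Y$ and
continues with $c$. Define
\[
 s_e:GY\longrightarrow GX,\qquad s_e(c)=\red(1_X,e,c).
\]
The first identity below is the one that inverse images satisfy in any
noetherian form \cite[Lemma~3.1]{GJ}.

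\begin{lemma}\label{lem:E}
Let $G$ be the chain functor of an admissible system $(\E,\M)$. For every
pushout
\begin{equation}\label{eq:pushout}
\begin{tikzcd}
X\ar[r,"e"]\ar[d,"d"'] & Y\ar[d,"u"]\\
Z\ar[r,"v"'] & P
\end{tikzcd}
\qquad(e,d\in\E)
\end{equation}
we have $Gd\circ s_e=s_v\circ Gu$. Moreover, $Ge\circ s_e=\id$ for every
$e\in\E$.
\end{lemma}
\begin{proof}
The square $d\,1_X=1_Z\,d$, the pushout \eqref{eq:pushout}, and a ladder on
$c$ over $u$ together form a ladder on $(1_X,e,c)$ over $d$. Thus
\[
 d_\#(1_X,e,c)=(1_Z,v,u_\#c).
\]
Reducing both sides and using \eqref{eq:reduce} gives the first identity.
Since $e$ is epic, we may take $d=e$ and $u=v=1_Y$, which gives
$Ge\circ s_e=s_{1_Y}=\id$.
\end{proof}

\subsection{The representation and existence theorems}

We now linearize, as in \cite[Theorems~3.23 and~4.15]{DJN}. Write
$\mathbb Z^{(S)}$ for the free abelian group on a set $S$, and $\Sub(V)$ for
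the subgroup lattice of an abelian group $V$.

\begin{theorem}[Chain representation]\label{thm:chain}
Let $(\E,\M)$ be an admissible factorization system on $\C$, with chain
functor $G$. Put $HX=\mathbb Z^{(GX)}$, and let $Hf$ be the linear extension
of $Gf$.
\begin{enumerate}
\item The function $Gf$ is surjective exactly when $f\in\E$, and injective
exactly when $f\in\M$. The functor $G$ is conservative and preserves the
homogeneous diagrams.
\item The form $\N$ given by
\[
 \Lambda_X=\Sub(HX),\qquad f_!S=Hf(S),\qquad f^*S'=(Hf)^{-1}(S')
\]
is noetherian, induces $(\E,\M)$, and has complete algebraic modular fibres.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{The two classes.} By Lemmas~\ref{lem:M} and~\ref{lem:E}, $G$ sends
$\M$ to injections and $\E$ to surjections. Factor $f:X\to Y$ as $me$. If
$Gf$ is surjective, the chain $(1_Y)$ lies in the range of $Gm$. Then $1_Y$
factors through the monomorphism $m$, so $m$ is invertible and $f\in\E$. If
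$Gf$ is injective, then $Ge$ is bijective, and so is its section $s_e$. Some
chain $\red(1_X,e,c)$ then equals $(1_X)$, which has length zero. So $e$ is
invertible and $f\in\M$. In particular, $G$ is conservative.

\emph{Pullbacks.} Let $r$ be the diagonal of a pullback of $m,n\in\M$. A
head factors through $r$ exactly when it factors through both $m$ and $n$.
By Lemma~\ref{lem:M}, the range of the injection $Gr$ is thus the
intersection of the ranges of the injections $Gm$ and $Gn$. So the pullback
is preserved.

\emph{Pushouts.} Given \eqref{eq:pushout} and functions $\alpha,\beta$ with
$\alpha\,Ge=\beta\,Gd$, put $\gamma=\beta s_v$. By Lemma~\ref{lem:E},
\[
 \gamma\,Gu=\beta\,Gd\,s_e=\alpha\,Ge\,s_e=\alpha,\qquad
 \gamma\,Gv\,Gd=\gamma\,Gu\,Ge=\beta\,Gd .
\]
Surjectivity of $Gd$ gives $\gamma\,Gv=\beta$, and surjectivity of $Gu$
makes $\gamma$ unique. This proves (i).

\emph{The form.} Subgroup lattices of abelian groups are complete, algebraic
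and modular. A homomorphism $h$ satisfies $h^{-1}h(S)=S+\ker h$ and
$hh^{-1}(S')=S'\cap\operatorname{im}h$, so $\N$ is an orean form satisfying
(N1). We apply Lemma~\ref{lem:recognition}. A function is injective or
surjective exactly when its linear extension is, so (i) gives (R1). For a
pullback as above, the images of $Hr$, $Hm$ and $Hn$ are spanned by the
ranges of $Gr$, $Gm$ and $Gn$. These are subsets of one basis, so
$\Img r=\Img m\cap\Img n$. For the pushout \eqref{eq:pushout}, clearly
$\Ker e+\Ker d\subseteq\Ker(ue)$. Conversely, let $x\in\Ker(ue)$, extend
$s_e$ and $s_v$ linearly, and put $y=s_e(He(x))$. Lemma~\ref{lem:E} gives
\[
 He(x-y)=0,\qquad Hd(y)=s_v\bigl(H(ue)(x)\bigr)=0 .
\]
Hence $x=(x-y)+y\in\Ker e+\Ker d$, and (R2) holds.
\end{proof}

In the next statement, the equivalence of (i), (iii) and (iv) is
\cite[Theorem~3.12 and Corollary~3.24]{DJN}. The sufficiency of (ii) is new.

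\begin{theorem}[Existence]\label{thm:existence}
For a proper factorization system $(\E,\M)$ on a category $\C$, the
following are equivalent.
\begin{enumerate}
\item Some noetherian form on $\C$ induces $(\E,\M)$.
\item The system is admissible: the $\M$-subobjects and the $\E$-quotients
of each object form sets, and pullbacks of two $\M$-morphisms and pushouts
of two $\E$-morphisms exist.
\item The homogeneous diagrams exist, and there is a transfer functor
$\C\to\Set$.
\item Some noetherian form with complete algebraic modular fibres induces
$(\E,\M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:chain}, (ii) implies (iii) and (iv), and (iv) trivially
implies (i).

Assume (i). The homogeneous diagrams exist by Lemma~\ref{lem:recognition}.
Subobjects of $X$ are determined by their images in the set $\Lambda_X$, and
quotients by their kernels. So (ii) holds.

Assume (iii), with transfer functor $T$. If $m,n\in\M$ have codomain $X$ and
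$Tm,Tn$ have the same range, then $T$ sends both projections of their
pullback to bijections. By conservativity, $m$ and $n$ represent the same
subobject. Using pushouts in the same way, a quotient $e$ of $X$ is
determined by the kernel relation of $Te$ on the set $TX$. So (ii) holds.
\end{proof}

\section{Topological and essentially algebraic categories}\label{sec:examples}

It remains to check admissibility in the two families considered in
\cite{DJN}.

\subsection{Topological categories}

Let $U:\C\to\Set$ be faithful. A source $(a_j:X\to X_j)_j$ is \emph{initial}
if a function $h:UZ\to UX$ underlies a morphism whenever all the functions
$(Ua_j)h$ do. The functor $U$ is \emph{topological} if every source of
functions $(S\to UX_j)_j$, possibly large, lifts to an initial source. In
that case $\C$ is complete and cocomplete, and the surjective morphisms and
the initial injections form a proper factorization system
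\cite[Propositions~21.14--21.15 and Corollary~21.17]{AHS}. A
\emph{structure} on a set $S$ is an object $X$ with $UX=S$, taken up to
isomorphism over $\id_S$. We call $U$ \emph{fibre-small} if the structures
on each set form a set.

The next theorem contains \cite[Theorem~4.15]{DJN}, where the objects $Q_i$
are also required to be nonempty and injective with respect to initial
injections. That such a family forces fibre-smallness is observed in
\cite[Section~4.1]{DJN}.

\begin{theorem}\label{thm:top}
Let $U:\C\to\Set$ be topological, let $\E$ be the class of surjective
morphisms, and let $\M$ be the class of initial injections. Suppose that $U$
is fibre-small. This holds, in particular, if there is a set-indexed family
of objects $(Q_i)_{i\in I}$ such that, for every $X$, the source of all
morphisms from $X$ to the $Q_i$ is initial.

Then there is a conservative functor $G:\C\to\Set$, preserving pullbacks of
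two $\M$-morphisms and pushouts of two $\E$-morphisms, such that $Gf$ is
surjective exactly when $f\in\E$ and injective exactly when $f\in\M$. The
lattices $\Sub(\mathbb Z^{(GX)})$, with direct and inverse images along the
linear extensions of the functions $Gf$, constitute a noetherian form that
induces $(\E,\M)$ and has complete algebraic modular fibres.
\end{theorem}
\begin{proof}
Given the family $(Q_i)$, initiality shows that a structure on $S$ is
determined by which members of the set $\coprod_i\Set(S,UQ_i)$ are
morphisms. So $U$ is fibre-small.

Now let $U$ be fibre-small. An initial injection into $X$ is determined up
to isomorphism by its range in $UX$. A surjective morphism out of $X$ is
determined up to isomorphism by its kernel relation $R$ and the structure
transported from its codomain to $UX/R$. Subobjects and quotients therefore
form sets. The homogeneous diagrams exist, so the system is admissible and
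Theorem~\ref{thm:chain} applies.
\end{proof}

\begin{example}
Let $e:D\to J$ be the identity function from the discrete to the indiscrete
two-point space. It induces a bijection between the sets of subspaces.
However, $(1_D)$ and $(1_D,e,1_J)$ are distinct reduced chains, and $Ge$
sends both to $(1_J)$. In this way $G$ detects the loss of open sets without
a test object.
\end{example}

Fibre-smallness is also necessary for a form inducing this system
\cite[Section~4.11]{DJN}, since distinct structures on $S$ are distinct
quotients of the discrete object on $S$. Theorem~\ref{thm:top} applies to
all uniform spaces, to all bornological sets, and to the models of any
set-sized relational Horn theory without equality. It therefore covers
difunctional relations and the category $\C_4$ of \cite[Section~4.11]{DJN},
which are shown there to have no family of injective initial tests.

\subsection{Essentially algebraic categories}

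The essentially algebraic categories are the locally presentable ones
\cite[Theorem~3.36]{AR}. The following removes the algebraic envelope from
the existence assertion of \cite[Theorem~3.26]{DJN}. It includes small
categories, groupoids and their simplicial versions.

\begin{corollary}\label{cor:lp}
Let $\C$ be a locally presentable category. Every proper factorization
system on $\C$, and in particular the system of strong epimorphisms and
monomorphisms, is induced by a noetherian form with complete algebraic
modular fibres.
\end{corollary}
\begin{proof}
A locally presentable category is complete, cocomplete, well-powered and
co-well-powered, and its strong epimorphisms and monomorphisms form a
factorization system
\cite[Remark~1.56, Theorem~1.58 and Proposition~1.61]{AR}. Every proper
system on it is therefore admissible, and Theorem~\ref{thm:chain} applies.
\end{proof}

\subsection{Scope of the construction}

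Admissibility passes to a full replete subcategory closed under
$\M$-subobjects and $\E$-quotients, since such a subcategory contains the
relevant factorizations and homogeneous diagrams. This accounts for the
geometric examples of \cite[Section~3.9]{DJN}.

We do not claim that the chain form is isomorphic to the forms built in
\cite{DJN}, or that it is optimal in the sense of \cite{JVN}. The concrete
homomorphism theorems of \cite[Sections~4.3--4.4]{DJN} depend only on the
induced factorization system, so they can be read in the chain form as well.

The first question of \cite[Section~4.11]{DJN} asks whether every
topological category, fibre-small or not, has a noetherian form for
\emph{some} factorization system. We leave it open. By
Theorem~\ref{thm:existence}, it asks whether every such category has an
admissible factorization system.

\end{document}
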